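\documentclass[oribibl]{llncs}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\title{Sharp Bounds for Grid Minors in Damaged Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove that an $n\times n$ grid with $m$ deleted vertices retains a square grid minor of side $\lfloor n^2/(2m+4n)\rfloor$. This closes the factor-two gap in Eppstein's bounds when $n\ll m\ll n^2$. For all sufficiently large $k$, we show that the least density of deleted vertices that destroys every $k\times k$ grid minor is exactly $1/(2k-1)$. We also solve the problem to within a constant factor in every fixed dimension.
\end{abstract}

\pagestyle{plain}

\section{Introduction}

Let $f(n,m)$ be the largest $k$ such that the $n\times n$ grid graph has a $k\times k$ grid minor whichever $m$ of its vertices are deleted. How should an adversary spend these deletions? One strategy, due to Eppstein~\cite{Epp}, is to remove a residue class of diagonals modulo $2k-1$. For the best class this costs at most $n^2/(2k-1)$ vertices. It leaves strips of pathwidth less than~$k$, which have no $k\times k$ grid minor. Can a more intricate pattern do better?

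Eppstein's main theorem is that $f(n,m)=\Theta(\min\{n,n^2/m\})$. More precisely, he shows that $f(n,m)=n-m$ for $m\le n/2$. For larger $m$ he obtains a lower bound of about $n^2/4m$, from the undamaged rows and columns of a lightly damaged subgrid. The diagonal pattern gives
\begin{equation}\label{eq:upper}
f(n,m)\le\left\lceil\frac{n^2}{2m}-\frac12\right\rceil ,
\end{equation}
which is twice as large. The problem arises in approximating the genus of a graph~\cite{CheSid} and is related to computation on faulty arrays~\cite{CMS}, but we know of no later improvement to these general bounds. The case $k=2$ is the feedback vertex set problem for grids. There Luccio~\cite{Luc} proved that $((n-1)^2+1)/3$ deletions are needed, and the exact number is now known~\cite{Alk}.

In this paper we show that the constant in~\eqref{eq:upper} is the right one. For all $n$ and $m$ we prove
$$f(n,m)\ge\left\lfloor\frac{n^2}{2m+4n}\right\rfloor .$$
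Thus $f(n,m)=(1+o(1))n^2/2m$ when $n\ll m\ll n^2$, and for $m\ge 2n^{3/2}$ the upper and lower bounds differ by at most one. With more work we show that, once $n^2/(2m+4n)$ exceeds an absolute constant,
$$f(n,m)\ge\left\lceil\frac{n^2}{2(m+2n)}-\frac12\right\rceil .$$
This is the expression in~\eqref{eq:upper} with $m$ replaced by $m+2n$. In particular, for large $k$ the density of the diagonal pattern is exactly optimal. Finally, for $d$-dimensional grids, Eppstein's bounds on the side of the surviving grid minor are $\Omega(\min\{n,(n^d/m)^{1/(d-1)}\})$ and $O(n^d/m)$. We close this polynomial gap: the answer is $\Theta(\min\{n,n^d/m\})$.

The planar proofs count crossings between diagonal lines. They use an induction modeled on Mader's proof that dense graphs have highly connected subgraphs~\cite{Mad}. The higher-dimensional proof contracts space until the damage has almost no surface area. The closest earlier result to that step is G\'asp\'ar's solution of Laczkovich's Lipschitz mapping problem~\cite{Gas}, which also uses contractions defined by convex functions, but concerns volume.

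\section{Cuts in damaged grids}

In this section and the next two, $G$ is the grid on $\{0,\dots,n-1\}^2$ and $D$ is a set of $m$ vertices. In the lemmas we assume that $k\ge2$ and that $G-D$ has no $k\times k$ grid minor. We use this assumption through the following known result; see \cite[Section~6]{RST} and \cite[Section~4.4]{HHHW}.

\begin{lemma}[Robertson, Seymour, and Thomas]\label{lem:disk}
Let a graph be drawn without crossings in a disk. Let $S_1,S_2,S_3,S_4$ be disjoint sets of $k$ vertices on four consecutive disjoint arcs of the boundary. If there are $k$ disjoint paths from $S_1$ to $S_3$ and $k$ disjoint paths from $S_2$ to $S_4$, then the graph has a $k\times k$ grid minor.
\end{lemma}

Draw the lines $x\pm y\in\mathbb Z+\frac12$. They divide the plane into square cells. Color a cell black if its center is an integer point, and white otherwise. Cells that share a side have different colors, and two black cells share a corner exactly when their centers are adjacent. Let $X_0=[-\frac58,n-\frac38]^2$. We now turn the picture through $45^\circ$, so that \emph{horizontal} and \emph{vertical} refer to the two families of lines.

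A \emph{region} is a closed polygonal disk $X\subseteq X_0$ whose boundary crosses the lines transversally and avoids their intersection points. The lines meet $X$ in segments, its \emph{chords}. These divide $X$ into closed \emph{faces}, each colored like its cell. A black face disjoint from $\partial X$ is the whole cell of a vertex of $G$. We call it a \emph{hole} if that vertex is in~$D$.

A \emph{cut} is a simple polygonal arc $\gamma$ with its ends on $\partial X$ and otherwise interior to $X$, in general position with respect to the lines, that visits no face twice. Its \emph{inner} faces are those it visits other than the first and last. It is \emph{short} if at most $k-1$ of its inner black faces are not holes. Write $|\gamma|$ for its number of crossings with lines and $h(\gamma)$ for the number of holes it visits. Since colors alternate, a short cut satisfies
\begin{equation}\label{eq:short}
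|\gamma|\le 2k+2h(\gamma).
\end{equation}
For the same reason, any part of a short cut that visits no hole has at most $2k$ crossings.

\begin{lemma}\label{lem:cut}
Let four points divide the boundary of a region into open arcs $A_1,A_2,A_3,A_4$, in cyclic order. Then a short cut joins $A_1$ to $A_3$ or $A_2$ to $A_4$.
\end{lemma}

\begin{proof}
Suppose not. Call a black face \emph{costly} if it is not a hole and meets neither $A_1$ nor $A_3$. Consider walks in which consecutive faces share a side. Every walk from $A_1$ to $A_3$ has at least $k$ costly faces, since a minimal walk with fewer would give a short cut. For $1\le j\le k$, let $W_j$ be the set of costly faces $F$ for which the least number of costly faces on a walk from $A_1$ to $F$ is~$j$. Every walk from $A_1$ to $A_3$ meets $W_j$, so the union of $W_j$ separates these arcs. It therefore contains a chain of faces from $A_2$ to $A_4$ in which consecutive faces share a corner. Take a minimal such chain. It has at least two faces, since one face meeting both $A_2$ and $A_4$ would contain a short cut. Its intermediate faces avoid $\partial X$, so they are cells of vertices of $G-D$.

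We obtain $k$ disjoint chains from $A_2$ to $A_4$ that avoid $A_1\cup A_3$. Symmetrically, there are $k$ disjoint chains from $A_1$ to $A_3$ that avoid $A_2\cup A_4$. Draw the chains as paths, with their ends on the corresponding arcs. The $4k$ ends are distinct and have degree one in the union of the paths. By Lemma~\ref{lem:disk} this union has a $k\times k$ grid minor. The grid has minimum degree two, so the minor survives the deletion of the ends. What remains is a subgraph of $G-D$, a contradiction.
\end{proof}

\section{Planar grid minors}

A \emph{configuration} $C$ is a region with some of its chords selected. We call the selected chords \emph{strands}; the horizontal ones are \emph{rows} and the vertical ones are \emph{columns}. The \emph{degree} of a strand is the number of strands crossing it. Let $C$ have $p$ rows, $q$ columns, and $h$ holes. Let $E$ be the number of row-column pairs that cross, and $M=pq-E$ the number that miss each other. The \emph{weight} of $C$ is $w=p+q+2h$. For a parameter $a$, put
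\begin{equation}\label{eq:e}
e_a(C)=a(w-a)-E=2ah+M-(p-a)(q-a).
\end{equation}
Discarding a strand of degree $g$ changes $e_a$ by $g-a$.

A cut $\gamma$ splits $C$ into two configurations $C_1$ and $C_2$, its \emph{sides}, whose strands are the pieces of the strands of $C$. We write $p_i,q_i,h_i,M_i,w_i$ for their parameters. Each crossing of $\gamma$ with a strand adds one strand, and each hole on $\gamma$ stops being a hole. So if $\gamma$ is short, then
\begin{equation}\label{eq:split}
w_1+w_2\le w+2k
\qquad\text{and}\qquad
e_a(C)=e_a(C_1)+e_a(C_2)+a(w+a-w_1-w_2).
\end{equation}
In particular, if both sides have more than $2k$ strands, then both are lighter than~$C$.

\begin{lemma}\label{lem:four}
Suppose that $C$ has a strand and that all strands have degree greater than $2k$. Then there is a short cut each of whose sides has more than $2k$ rows or more than $2k$ columns.
\end{lemma}

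\begin{proof}
The rows are disjoint chords, so two of them cut off disjoint boundary arcs containing no ends of rows. Each of these arcs contains ends of more than $2k$ distinct columns. Shrink it to the closed arc between its first and last column ends. Construct two more arcs with the roles of rows and columns exchanged. The four arcs are disjoint: if two of different kinds met, one would contain an endpoint of the other. Apply Lemma~\ref{lem:cut} to four points separating them. Each side of the cut contains one of the arcs entirely.
\end{proof}

\begin{lemma}\label{lem:mader}
If $\max\{p,q\}\ge 2k$, then $e_{2k}(C)\ge0$.
\end{lemma}

\begin{proof}
Take a counterexample of least weight. By~\eqref{eq:e}, both $p$ and $q$ exceed $2k$. Discarding a strand of degree at most $2k$ would give a lighter counterexample, so Lemma~\ref{lem:four} applies. Both sides of its cut are lighter than $C$ and satisfy the hypothesis. By~\eqref{eq:split}, $e_{2k}(C)\ge e_{2k}(C_1)+e_{2k}(C_2)\ge0$.
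\end{proof}

\begin{theorem}\label{thm:main}
If deleting $m$ vertices from the $n\times n$ grid leaves no $k\times k$ grid minor, then $m>\frac{n^2}{2k}-2n$. Consequently $f(n,m)\ge\lfloor n^2/(2m+4n)\rfloor$.
\end{theorem}

\begin{proof}
The inequality is trivial if $k=1$ or $k>n$. Otherwise select all chords of $X_0$. This configuration has $p=q=2n$, $h=m$, and $E=2n(n+1)$. Lemma~\ref{lem:mader} gives $2k(4n+2m-2k)\ge2n(n+1)$, and hence $k(2m+4n)>n^2$.
\end{proof}

For example, take $n=10^4$ and $m=1.97\cdot10^6$. Then $n^2/4m$ is less than $13$, whereas Theorem~\ref{thm:main} and~\eqref{eq:upper} show that $f(n,m)$ is exactly~$25$. In general $n^2/2m$ and $n^2/(2m+4n)$ differ by less than $n^3/m^2$, so the two bounds are within one of each other when $m\ge2n^{3/2}$.

\section{The exact density for large minors}

We now replace $2k$ in Theorem~\ref{thm:main} by $K=2k-1$. Throughout this section $K$ is sufficiently large. Write $e=e_K$ and $e^+=e_{K+1}$, so that $e^+-e=w-2K-1$. For a short cut,~\eqref{eq:split} gives only
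\begin{equation}\label{eq:loss}
e(C)\ge e(C_1)+e(C_2)-K.
\end{equation}
To absorb the loss we will prove the stronger bound $e\ge K$. It fails for a strip with $K$ rows, so thin configurations need separate treatment. Put $T=\lfloor K/1000\rfloor$, and call a configuration \emph{thick} if $\min\{p,q\}\ge K+T$.

Each chord divides its region into two parts. The words left, right, above, below, and between will refer to these parts. We use two simple facts.
\begin{itemize}
\item If every three columns in a family cross a common row, then the family is \emph{ordered}: each column separates those on its left from those on its right. A connected subset of the region then meets an interval of the family. The same holds for rows.
\item If two rows cross two columns, the part of the region between both pairs is a rectangle disjoint from the boundary.
\end{itemize}

\begin{lemma}\label{lem:tall}
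Suppose that $p=K+t$ with $0\le t\le T$. Then at most $K+20(t+h)$ columns have degree greater than $K$. If $\Delta$ columns have degree less than $K$, then
$$e\ge Kh+\Delta-20t^2 .$$
\end{lemma}

\begin{proof}
The columns of degree greater than $K$ each miss fewer than $t$ rows, so they are ordered. Call them $s_1,\dots,s_z$. For the first claim we may assume that $t\ge1$ and $z>K+1+2h$, so that no short cut meets them all. Let $R$ be the set of rows crossing both $s_1$ and $s_z$. Then $|R|\ge K+2-t$, and at most $2t$ rows lie outside $R$. Let $r$ be a median row of~$R$.

Apply Lemma~\ref{lem:cut} to the four ends of $r$ and $s_i$. This gives a short cut $\gamma_i$ whose ends are separated by both $r$ and $s_i$. The indices of the columns $s_j$ that it meets form an interval $J_i$ containing~$i$.

If $1\in J_i$, then one end of $\gamma_i$ is between $s_i$ and $s_z$. That end is above all of $R$ or below all of $R$, so $\gamma_i$ crosses at least $|R|/2$ rows. By~\eqref{eq:short}, $i\le (K+t)/2+2h$. The case $z\in J_i$ is symmetric. Thus, for all but at most $K+t+4h$ indices $i$, we have $J_i=[a,b]$ with $1<a\le b<z$. Such a cut $\gamma_i$ stays between $s_{a-1}$ and $s_{b+1}$, and crosses every row that crosses both of them.

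Put one token on each end of each row outside $R$, and two tokens in each hole. There are at most $4t+2h$ tokens. Each of the at least $K+1$ rows crossing $s_i$ either crosses both $s_{a-1}$ and $s_{b+1}$ or has a token between them. By~\eqref{eq:short}, $|J_i|$ is therefore at most the number of tokens between these two columns. Choose a minimal subfamily of these intervals with the same union. Each index lies in at most two of its members, so each token is counted at most four times. Hence
$$z\le K+t+4h+4(4t+2h)\le K+20(t+h).$$

For the second claim, summing over all columns $s$ gives
$$e=Kt+2Kh+\sum_s(K-\deg s)\ge Kt+2Kh+\Delta-tz .$$
Substitute the bound on $z$ and use $20t\le K$.
\end{proof}

\begin{lemma}\label{lem:thin}
If $\min\{p,q\}=K+t$ with $0\le t\le T$, then $e\ge K(t-2)/10$.
\end{lemma}

\begin{proof}
Take a counterexample of least weight, with $p\le q$. By Lemma~\ref{lem:tall}, $t\ge2$ and $h\le t/8$. Every strand has degree greater than $0.9K$, or we could discard it. If $q>p$, then every column has degree greater than $K$, for the same reason. So Lemma~\ref{lem:tall} gives $q\le1.03K$, and each strand misses fewer than $0.13K$ strands of the other direction. The rows and the columns are thus ordered. A median row $r$ crosses all columns, and a median column $s$ crosses all rows.

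Apply Lemma~\ref{lem:cut} to the ends of $r$ and $s$. By symmetry the cut $\gamma$ has one end $x$ above $r$ and left of $s$, and its other end below $r$ and right of $s$. Suppose that $i$ rows above $r$ and $j$ columns left of $s$ fail to separate the two ends. None of these rows crosses any of these columns, since $x$ would then lie in the rectangle that they form with $r$ and $s$. So either one of $i,j$ is zero or both are less than $0.13K$. In each case $i+j\le q/2$. The same argument applies at the other end. Therefore
$$K+t=p+q-q\le|\gamma|\le K+1+t/4,$$
contradicting $t\ge2$.
\end{proof}

The next lemma rules out nearly tight configurations that are thick but of bounded size.

\begin{lemma}\label{lem:bounded}
For every constant $B$ and all sufficiently large $K$, no thick configuration has both $w\le BK$ and $e^+\le BK$.
\end{lemma}

\begin{proof}
Take a counterexample $C$ of least weight. Asymptotic notation refers to $K\to\infty$ with $B$ fixed. Since $e\le e^++2K+1$, Lemma~\ref{lem:thin} gives $\min\{p,q\}>K+T$. Discarding a strand thus leaves $C$ thick, so all degrees exceed $K+1$. Let $\gamma$ be the cut from Lemma~\ref{lem:four}.

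\smallskip\noindent\emph{Step 1: both sides are nearly rectangles.}
In~\eqref{eq:split} with $a=K+1$, all three terms on the right are nonnegative by Lemma~\ref{lem:mader}, so each is at most $BK$. By minimality neither side is thick, and Lemma~\ref{lem:thin} gives $\min\{p_i,q_i\}\le K+O(1)$. As $K+1<\max\{p_i,q_i\}\le BK$, it follows from~\eqref{eq:e} that
\begin{equation}\label{eq:rect}
h_i=O(1),\qquad M_i=O(K),\qquad |(p_i-K)(q_i-K)|=O(K).
\end{equation}
Let $\gamma$ have $\alpha$ crossings with rows and $\beta$ with columns. Then $h(\gamma)=h-O(1)$. The bound on the third term of~\eqref{eq:split} shows that both $\alpha+\beta$ and $|\gamma|$ equal $K+2h+O(1)$.

A row crossing and a column crossing of $\gamma$ determine a row-column pair on each side. Two lines meet only once, so on at least one side this pair does not cross. Each pair arises at most four times, so $\alpha\beta\le4(M_1+M_2)=O(K)$. By symmetry we may assume that
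$$\alpha=O(1),\qquad \beta=K+2h+O(1).$$
Note that $p=p_1+p_2-\alpha$ and $q=q_1+q_2-\beta$.

All but $O(1)$ of the $\beta$ crossings lie on columns that cross $\gamma$ only once. To see this, suppose that $p_1\ge p_2$, so $p_1\ge K/2$. By~\eqref{eq:rect}, only $O(1)$ columns of $C_1$ have degree at most $p_1/2$. A column of $C$ has at most one piece in $C_1$ of larger degree. That piece has at most one end on $\gamma$, since a piece with both ends on $\gamma$ has degree at most~$\alpha$.

\smallskip\noindent\emph{Step 2: $h>T/200$.}
Suppose otherwise. Since $q_1+q_2\ge2K+T-O(1)$, some side has $q_i\ge K+T/3$, and so $p_i=K+O(1)$ by~\eqref{eq:rect}. The other side then contains at least $T-O(1)$ entire rows of $C$. Discard from $C$ all but $\lfloor T/200\rfloor$ of these, leaving $K+T/200+O(1)$ rows. There are $q_i-O(1)$ columns of $C$ that meet side~$i$. Those disjoint from $\gamma$ keep their degree. All but $O(1)$ of the others miss fewer than $T/1000$ rows on each side, by~\eqref{eq:rect}. Thus at least $K+T/3-O(1)$ columns still have degree greater than $K$. But Lemma~\ref{lem:tall} allows only $K+T/5+O(1)$.

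\smallskip\noindent\emph{Step 3: four points with no short cut.}
Now $q_1,q_2\ge\beta-O(1)\ge K+T/100-O(1)$, so $p_1$ and $p_2$ are both $K+O(1)$. Keep only the rows disjoint from $\gamma$ and the columns that cross it exactly once. Among these, discard the $O(\sqrt K)$ strands that miss more than $\sqrt K$ strands of the other direction. The remaining columns are ordered; discard the first and last $\lceil\sqrt K\rceil$ of them. We are left with $L=\beta-o(K)$ columns, $K+o(K)$ rows above $\gamma$, and $K+o(K)$ rows below it. Every remaining row crosses every remaining column.

For a point of the region, let $\xi$ be the number of remaining columns to its left. Let $\eta$ be the number of remaining rows separating it from $\gamma$, taken as negative below $\gamma$. Every boundary point lies on the \emph{left} ($\xi=0$), the \emph{right} ($\xi=L$), the \emph{top} ($\eta$ maximal), or the \emph{bottom} ($\eta$ minimal). Put
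$$g(a,b)=b-a-2\,|\{\text{holes on $\gamma$ with }a\le\xi\le b\}|.$$
The part of $\gamma$ with $a\le\xi\le b$ is a subarc with $b-a+o(K)$ crossings. Hence $-o(K)\le g(a,b)\le b-a$, the function $g$ is additive up to $o(K)$, and $g(0,L)=K+o(K)$. Choose an index at which $g(0,\cdot)=K/2+o(K)$. It is at least $K/2-o(K)$ from both $0$ and~$L$. Let $\delta=T/300$. Moving this index by at most $\delta+o(K)$, we find an integer $j$ with
$$j\ge K/2+\delta,\qquad L-j\ge K/2+\delta,\qquad g(0,j)\ge K/4,\qquad g(j,L)\ge K/4 .$$

Apply Lemma~\ref{lem:cut} to the ends of the $j$th column and of the $\lfloor K/2\rfloor$th row above $\gamma$. By symmetry the resulting cut $\gamma'$ starts above this row and left of this column, so it runs from the top or left to the bottom or right. Let $[a,b]$ be the range of $\xi$ on $\gamma'$, and let $\rho$ be its number of row crossings. Then $|\gamma'|-2h(\gamma')\ge\rho+g(a,b)-O(1)$. If $\gamma'$ never reaches $\eta=0$, we may replace $g(a,b)$ here by $b-a$. Up to errors $o(K)$, the cases are as follows.
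\begin{itemize}
\item If $\gamma'$ ends at the bottom, then $\rho\ge3K/2$.
\item Suppose it ends at the right and reaches $\eta=0$. If it starts at the top, then $\rho\ge K$ and $g(a,b)\ge K/4$. If it starts at the left, then $\rho\ge K/2$ and $g(a,b)\ge K$.
\item Suppose it ends at the right and does not reach $\eta=0$. If it starts at the top, then $\rho\ge K/2$ and $b-a\ge K/2+\delta$. If it starts at the left, then $b-a\ge K+2\delta$.
\end{itemize}
In every case $|\gamma'|-2h(\gamma')\ge K+\delta-o(K)$, contradicting~\eqref{eq:short}.
\end{proof}

\begin{lemma}\label{lem:thick}
Every thick configuration has $e\ge K$.
\end{lemma}

\begin{proof}
Take a counterexample $C$, with region $X$, of least weight and then with fewest holes. By Lemma~\ref{lem:thin}, $\min\{p,q\}>K+T$, and so every strand has degree greater than~$K$.

No hole can be reached from $\partial X$ by an arc in $X$ with at most two crossings. Otherwise we could remove from $X$ a thin neighborhood of such an arc, ending inside the hole. This adds at most two strands, destroys a hole, and leaves $E$ unchanged, contrary to the choice of~$C$.

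If $p+q\le2000K$, then $E\le10^6K^2$. Together with $e<K$ this gives $e^+\le w\le(10^6+2)K$, contrary to Lemma~\ref{lem:bounded}. So we can apply Lemma~\ref{lem:cut} to four arcs that each contain at least $1000K$ strand ends. Both sides of the resulting cut $\gamma$ have at least $500K$ strands and are lighter than $C$. By~\eqref{eq:loss} one of them, say $C_1$ with region $X_1$, has $e(C_1)<K$. It is not thick, so by symmetry $p_1<K+T$ and $q_1>400K$. Now~\eqref{eq:e} gives $p_1\ge K$, and Lemma~\ref{lem:thin} gives $p_1\le K+11$. By Lemma~\ref{lem:tall}, $C_1$ has at most one hole and at most $2K$ columns of degree less than~$K$.

The other columns of $C_1$ are ordered, and all but at most $22$ rows cross them all. Break their sequence wherever the hole or an end of an exceptional row lies between consecutive columns. This gives at most $46$ blocks, and within a block all columns cross the same rows. The arc $\partial X_1\cap\partial X$ contains at least $993K$ ends of these columns. Around $\partial X_1$ their upper ends appear in order, followed by their lower ends in reverse order. So the ends on this arc form at most $3\cdot46$ runs, each consisting of consecutive upper ends or consecutive lower ends from one block. One run has at least $7K$ ends; by symmetry they are upper ends. Take consecutive columns $s_{-3K},\dots,s_{3K}$ from this run, and let $r$ be the lowest row of $C_1$ crossing them. Let $W$ be the part of $X_1$ between $s_{-3K}$ and $s_{3K}$ and above~$r$. It is disjoint from $\gamma$ and contains no hole of~$X$.

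Extend each $s_j$ to a column of $C$. Apply Lemma~\ref{lem:cut} in $X$ to both ends of $s_0$ and the upper ends of $s_{-K-2}$ and $s_{K+2}$. By symmetry the cut $\gamma'$ starts between the upper ends of $s_{-K-2}$ and $s_0$. To finish within $W$, or to leave $W$ through $s_{\pm3K}$, it would need more than $K+1$ crossings before visiting a hole. So it leaves $W$ through $r$, having crossed at least $K=2k-1$ rows. By then it has passed through $k-1$ inner black faces that are not holes, and all later inner black faces must be holes. The last of these would be within two crossings of $\partial X$, so there are none.

Thus $|\gamma'|\le K+1$. The cut crosses $K$ rows, including $r$, and the column $s_0$, once each, and it crosses nothing else. The columns $s_j$ with $j<0$ lie entirely on one side of it, and those with $j>0$ on the other. Each side of $\gamma'$ therefore has at least $3K$ columns of degree greater than $K$, and is lighter than~$C$. A thick side has $e\ge K$ by minimality. For a side that is not thick, Lemma~\ref{lem:tall} gives at least $K/10-T$ holes, and then $e\ge K(K/10-T)-20T^2\ge K$. Now~\eqref{eq:loss} gives $e(C)\ge K$, a contradiction.
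\end{proof}

\begin{theorem}\label{thm:exact}
There is a constant $k_0$ with the following property. If $k\ge k_0$ and deleting $m$ vertices from the $n\times n$ grid leaves no $k\times k$ grid minor, then
$$m>\frac{n^2}{2k-1}-2n .$$
Consequently $f(n,m)\ge\bigl\lceil\frac{n^2}{2m+4n}-\frac12\bigr\rceil$ whenever $\frac{n^2}{2m+4n}\ge k_0$.
\end{theorem}

\begin{proof}
The inequality is trivial for $n\le K$. Otherwise the configuration of all chords of $X_0$ is thick, and Lemma~\ref{lem:thick} gives $K(4n+2m-K)>2n(n+1)$, which implies it. For the second statement take $k=f(n,m)+1$, which is at least $k_0$ by Theorem~\ref{thm:main}.
\end{proof}

For $k\ge k_0$ and every $n$, the diagonal pattern is thus within $2n$ vertices of optimal. The same is true if the goal is to make the treewidth or pathwidth less than $k$, since either goal requires destroying all $k\times k$ grid minors. Our value of $k_0$ is very large, and for $3\le k<k_0$ we prove only that the optimal density lies between $1/2k$ and $1/(2k-1)$. Nor do we determine the leading constant of $f(n,m)$ when $m/n$ is a fixed number greater than $1/2$; Theorem~\ref{thm:main} overtakes $n^2/4m$ only when $m>2n$.

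\section{Grids of bounded dimension}

In this section the dimension $d\ge2$ is fixed, and constants may depend on it. \emph{Area} means $(d-1)$-dimensional Hausdorff measure. We need the following theorem of Brenier~\cite{Bre} and McCann~\cite{McC}. Let $U\subset\mathbb R^{d-1}$ be a bounded open set with the same measure as a ball of radius $\rho>0$. Then there is a $\rho$-Lipschitz convex function on $\mathbb R^{d-1}$ whose pointwise Hessian has determinant one almost everywhere in~$U$.

As in the transport proof of the isoperimetric inequality, the arithmetic-geometric mean inequality shows that the distributional Laplacian of this function is at least $d-1$ on $U$. Given a compact set $Z\subset U$, mollification then yields a smooth $\rho$-Lipschitz convex function whose Hessian is bounded and has trace at least $d-1$ on~$Z$.

\begin{lemma}\label{lem:collapse}
Let $\Sigma\subset\mathbb R^d$ be a finite union of facets of unit lattice cubes, of total area $A>0$. There are $1$-Lipschitz homeomorphisms $\phi_j$ of $\mathbb R^d$, each moving every point by $O(A^{1/(d-1)})$, that converge locally uniformly to a map $\phi$ for which $\phi(\Sigma)$ has area zero.
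\end{lemma}

\begin{proof}
Consider the pairs $(\phi,R)$ in which $\phi$ is a $1$-Lipschitz homeomorphism moving every point by at most $R$. Let $\mathcal P$ be the closure of this set, using locally uniform convergence of maps. Let $a(\phi)$ be the integral over $\Sigma$ of the tangential Jacobian of $\phi$. By the area formula, $a(\phi)$ is at least the area of $\phi(\Sigma)$. The Jacobian is the norm of a vector of minors of the derivative, and minors are weakly continuous under uniform convergence of $1$-Lipschitz maps~\cite[Chapter~8]{Dac}. So $a$ is lower semicontinuous.

Let $\omega$ be the measure of the unit ball in $\mathbb R^{d-1}$, and fix $c>d(2/\omega)^{1/(d-1)}$. By the Arzel\`a--Ascoli theorem, some $(\phi,R)\in\mathcal P$ minimizes
$$R+c\,a(\phi)^{1/(d-1)}.$$
Comparison with the identity gives $R\le cA^{1/(d-1)}$. It remains to show that $a(\phi)=0$.

Suppose that $a(\phi)>0$, and put $\rho=(2a(\phi)/\omega)^{1/(d-1)}$. Let $\pi_i$ be the projection that forgets coordinate~$i$. The compact set $Z_i=\pi_i\phi(\Sigma)$ has a bounded open neighborhood of measure at most $2a(\phi)$. So there is a smooth $\rho$-Lipschitz convex function $u_i$ whose Hessian $H_i$ is bounded and has trace at least $d-1$ on~$Z_i$. Let $u=\sum_iu_i\circ\pi_i$. At any point of $\phi(\Sigma)$, and for any unit vector $\nu$, the trace of the Hessian of $u$ on $\nu^\perp$ is
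$$\sum_i\bigl(\operatorname{tr}H_i-\langle H_i\pi_i\nu,\pi_i\nu\rangle\bigr)\ge\sum_i\nu_i^2\operatorname{tr}H_i\ge d-1 .$$
For small $\epsilon>0$, the derivative of $\theta=\mathrm{id}-\epsilon\nabla u$ is symmetric with eigenvalues in $[\frac12,1]$. So $\theta$ is a $1$-Lipschitz homeomorphism, and $(\theta\circ\phi,R+\epsilon d\rho)\in\mathcal P$. Uniformly on $\phi(\Sigma)$, the Jacobian of $\theta$ on every hyperplane is at most $1-(d-1)\epsilon+O(\epsilon^2)$. The minimized quantity therefore changes by at most
$$\epsilon\bigl(d\rho-c\,a(\phi)^{1/(d-1)}\bigr)+O(\epsilon^2),$$
which is negative for small $\epsilon$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:dim}
For each $d\ge2$ there is $c_d>0$ such that a $d$-dimensional grid of side $n$, with any $m\ge1$ vertices deleted, has a $d$-dimensional grid minor of side $\lfloor c_d\min\{n,n^d/m\}\rfloor$.
\end{theorem}

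\begin{proof}
As in~\cite{Epp}, we first pass to a lightly damaged subgrid. For a small constant $\epsilon>0$, let $s=\lfloor\min\{n,\epsilon n^d/(2^dm)\}\rfloor$. By making $c_d$ small we may assume that $s$ exceeds any given constant. There are at least $(n/2s)^d$ disjoint subgrids of side $s$, so one of them has at most $\epsilon s^{d-1}$ damaged vertices. Identify it with $\{0,\dots,s-1\}^d$. We are done if it is undamaged.

Surround each vertex of this subgrid by a closed unit cube, and let $\Sigma$ be the union of the boundaries of the damaged cubes. For small enough $\epsilon$, the maps $\phi_j$ of Lemma~\ref{lem:collapse} move points by at most $s/4$. Put $\ell=4\sqrt d$, and let $\Lambda$ be the union of the axis-parallel lines through the points of $z+\ell\mathbb Z^d$. All coordinate projections of $\phi(\Sigma)$ have measure zero, so we can choose $z$ for which $\Lambda$ misses $\phi(\Sigma)$. By compactness, $\Lambda$ also misses $\psi(\Sigma)$ for some $\psi=\phi_j$. The set $\psi^{-1}(\Lambda)$ is connected and unbounded and misses $\Sigma$, so it misses every damaged cube.

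The part of $\Lambda$ in $[s/4,3s/4-1]^d$ contains a drawing of a grid of side $\Omega(s)$, whose preimage lies in $[0,s-1]^d$. Divide this drawing into closed pieces: the middle third of each edge, and the remaining star around each vertex. For a piece $P$, let $V(P)$ be the set of vertices whose cubes meet $\psi^{-1}(P)$. These vertices are undamaged. They induce a connected subgraph, because $\psi^{-1}(P)$ is connected and the cubes containing any one point belong to a connected set of vertices.

Disjoint pieces are at distance at least $\ell/3>\sqrt d$. Since $\psi$ is $1$-Lipschitz, so are their preimages, and hence their vertex sets are disjoint. On the other hand, the set of each middle third meets the sets of its two stars. The sets of the stars, joined by paths through the sets of the middle thirds, form the required minor.
\end{proof}

Theorem~\ref{thm:dim} is tight up to the value of $c_d$, since deleting evenly spaced hyperplanes leaves only subgrids of side $O(n^d/m)$~\cite{Epp}. For instance, a three-dimensional grid with $n^2$ damaged vertices retains a three-dimensional grid minor of side $\Omega(n)$, where the earlier bound was $\Omega(\sqrt n)$.

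\end{document}
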